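\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Del}{\boldsymbol{\Delta}^1_2}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\numberwithin{equation}{section}

\begin{document}

\title[Weak noncompactness and an undecidable existence theorem]
{Integral inequalities for measures of weak noncompactness and an undecidable existence theorem for the initial-value problem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
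We study the inequality $\mu(\int G)\leq\int\mu(G(t))\,dt$ for a measure of weak noncompactness $\mu$ and a countable integrably bounded family $G$, together with the initial-value problem it serves to solve. Let $\omega$ be De Blasi's measure. We show that $\omega$ satisfies the inequality in all separable Banach spaces if and only if every $\Del$ set of reals is Lebesgue measurable. The same condition is equivalent to the solvability of $x'=f(t,x)$, $x(0)=x_0$, in all separable spaces, for all bounded weakly continuous $f$ with $\omega(f(t,B))\leq\omega(B)$. Both statements are therefore independent of ZFC. Without separability both are false in ZFC, even in weakly sequentially complete spaces with the Radon--Nikod\'ym property. In contrast, for the double limit measure the inequality and the existence theorem hold in every Banach space.
\end{abstract}

\maketitle

\section{Introduction}

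This paper addresses three questions about measures of weak noncompactness (MNWCs): (1) whether the basic integral inequality holds for arbitrary countable integrably bounded families; (2) whether its integrand is measurable; and (3) whether a Kamke condition, imposed at each instant separately, makes the initial-value problem solvable. We shall see that for De Blasi's measure on separable spaces none of the three can be decided in ZFC.

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, and $B(x,r)=x+rB_X$. We write $I=[0,1]$ and $\N=\{1,2,\dots\}$, and $\lambda$ is Lebesgue measure. The two classical MNWCs of a nonempty bounded set $B\subset X$ are De Blasi's measure \cite{deb}
\[
\omega(B)=\inf\{r>0: B\subset W+rB_X\text{ for some weakly compact }W\subset X\}
\]
and the double limit measure
\[
\gamma(B)=\sup\big|\lim_m\lim_n\langle x_m^*,x_n\rangle-\lim_n\lim_m\langle x_m^*,x_n\rangle\big|.
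\]
The supremum runs over all $(x_n)\subset B$ and $(x_m^*)\subset B_{X^*}$ for which the limits exist.

A countable family $G=\{g_n\}$ of strongly measurable functions $I\to X$ is \emph{integrably bounded} if $\sup_n\|g_n(\cdot)\|\in L_1(I)$. Put $G(t)=\{g_n(t):n\in\N\}$ and $\int G=\{\int_Ig_n\,dt:n\in\N\}$. For $\mu\in\{\omega,\gamma\}$, we say that the inequality
\begin{equation}\label{ineq}
\mu\Big(\int G\Big)\leq\int_I^*\mu\big(G(t)\big)\,dt
\end{equation}
\emph{holds in $X$} if it is true for all such $G$. Here $\int^*$ is the upper integral. The initial-value problem is
\begin{equation}\label{ivp}
x'(t)=f(t,x(t)),\qquad x(0)=x_0 .
\end{equation}

Our results fall into three parts.

\medskip
{\bf Part I. Undecidability in separable spaces} (Theorems \ref{equiv1} and \ref{equiv2}). The following statements are equivalent.
\begin{enumerate}
\item[a)] Every $\Del$ set of reals is Lebesgue measurable.
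\item[b)] Inequality \eqref{ineq} holds for $\omega$ in every separable Banach space.
\item[c)] Inequality \eqref{ineq} holds for $\omega$ in $C[0,1]$ under every equivalent norm.
\item[d)] Problem \eqref{ivp} has a local solution whenever $X$ is separable, $f:I\times X\to X$ is bounded and weakly continuous, and $\omega(f(t,B))\leq\omega(B)$ for all $t$ and all bounded $B$.
\end{enumerate}
These statements are thus false under $V=L$ and true under Martin's axiom with $\neg$CH. In addition, the integrand $\omega(G(t))$ is measurable for all $G$ in all separable spaces if and only if every $\Sig$ set is Lebesgue measurable (Theorem \ref{meas}).

\medskip
{\bf Part II. A counterexample in ZFC} (Theorems \ref{fail} and \ref{nosol}). There is a weakly sequentially complete space $X$ with the Radon--Nikod\'ym property in which \eqref{ineq} fails for $\omega$, whatever constant is put in front of the right-hand side. For every nondecreasing $h:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$, there is a bounded weak-to-norm continuous $f:I\times X\to X$ with
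\[
\omega(f(t,B))\leq h(\omega(B))\quad\text{for all $t$ and all bounded $B$},
\]
for which \eqref{ivp} with $x_0=0$ has no local solution.

\medskip
{\bf Part III. An existence theorem in all Banach spaces} (Theorem \ref{gamma} and Corollary \ref{gammaivp}). For $\gamma$, inequality \eqref{ineq} holds in every Banach space, with a measurable integrand. Consequently \eqref{ivp} is solvable for weak Carath\'eodory fields satisfying $\gamma(f(t,B))\leq w(t,\gamma(B))$ with a Kamke function $w$.

\medskip
Inequalities of type \eqref{ineq} were first studied for measures of norm noncompactness. Goebel and Rzymowski \cite{gr} treated the Hausdorff measure and equicontinuous families in 1970, and Bana\'s and Goebel \cite{bg} passed to sublinear measures in 1980. M\"onch \cite{mo}, M\"onch and von Harten \cite{mh} and Heinz \cite{he} then removed equicontinuity. For the Hausdorff measure, \eqref{ineq} holds in separable spaces, and it holds with a factor $2$ in all spaces.

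The weak theory starts with Sz\'ep's existence theorem in reflexive spaces \cite{sz}. Cramer, Lakshmikantham and Mitchell \cite{clm} used $\omega$ to treat nonreflexive spaces in 1978. The usual hypotheses in this line of work avoid \eqref{ineq}, either by bounding $\omega(f(J\times B))$ for whole intervals $J$ or by asking for some uniformity in the continuity of $f$; see, for instance, \cite{clm,pa}. Inequality \eqref{ineq} is known for $\omega$ when its right-hand side vanishes, by the compactness criteria of \"Ulger \cite{ul} and of Diestel, Ruess and Schachermayer \cite{drs}.

Two further results are the closest to ours. In 1998, Kunze and Schl\"uchtermann \cite{ks} proved \eqref{ineq} for $\omega$ in strongly weakly compactly generated spaces and applied it to weak solutions. In 2021, Chen and Cheng \cite{cc} obtained it for a large class of measures, including $\omega$, under the assumption that the support function of $G(t)$ is strongly measurable as a map into the bounded continuous functions on $B_{X^*}$. The first result restricts the space and the second restricts the family. The present paper grew out of \cite{cc} and determines what happens when both restrictions are dropped.

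Set theory enters for the following reason. A bound on $\omega(G(t))$ provides a weakly compact set for each $t$. To integrate these sets one has to choose them measurably, and weak compactness is a coanalytic condition. We show that the difficulty cannot be bypassed, by building Banach spaces whose weakly compact sets encode a prescribed coanalytic set. That $\Sig$ sets arise from convergence questions in analysis was shown by Becker \cite{bec}. The construction also borrows the form of Baernstein's norm \cite{bae}, and the device of summing increasingly distorted norms, which Astala and Tylli \cite{at} used to show that $\omega$ and $\gamma$ are not equivalent.

\section{Preliminaries}

We first collect the known properties of $\omega$ and $\gamma$; see \cite{deb} and \cite[Section 2]{ac}. The convexification invariance of $\gamma$ is the quantitative Krein theorem of \cite{fhmz}.

\begin{lemma}\label{basic}
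Let $\mu\in\{\omega,\gamma\}$, and let $B\subset X$ be nonempty and bounded.

i) $\mu$ is monotone, subadditive and absolutely homogeneous, and $\mu(\co B)=\mu(B)$.

ii) $\mu(B)=0$ if and only if $B$ is relatively weakly compact.

iii) $\mu(TB)\leq\|T\|\mu(B)$ for every bounded linear operator $T$.

iv) $\gamma(B)\leq2\omega(B)\leq2\sup_{x\in B}\|x\|$, and $\dist(x^{**},X)\leq\gamma(B)$ for every $x^{**}$ in the weak$^*$ closure of $B$ in $X^{**}$.
\end{lemma}

By the Hahn--Banach theorem, $\gamma(B)$ may be computed in any closed subspace containing $B$. The next lemma is a standard gliding hump argument.

\begin{lemma}\label{hump}
Let $B$ be a nonempty bounded subset of $(\sum_{\alpha\in\Gamma}Y_\alpha)_{\ell_1}$, and let $c>0$.

i) If there are $y^k\in B$ and disjoint finite sets $\Gamma_k\subset\Gamma$ with $\|y^k\chi_{\Gamma_k}\|>c$ for all $k\in\N$, then $\gamma(B)\geq c$.

ii) If $\gamma(B)<c$, there is a finite $\Gamma_0\subset\Gamma$ with $\|y\chi_{\Gamma\setminus\Gamma_0}\|\leq c$ for all $y\in B$.
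\end{lemma}

\begin{proof}
i) Choose norm-one functionals $\phi_j$ supported on $\Gamma_j$ with $\langle\phi_j,y^j\rangle>c$, and put $a_{jk}=\langle\phi_j,y^k\rangle$. Then $\sup_k\sum_j|a_{jk}|<\infty$. Passing to a subsequence in both indices, we may assume that $a_j=\lim_ka_{jk}$ and $a=\lim_ka_{kk}\geq c$ exist. Note that $\sum_j|a_j|<\infty$. Along a sufficiently sparse further subsequence we also have $\sum_{j\neq k}|a_{jk}-a_j|\to0$ as $k\to\infty$. The functionals $x_m^*=\sum_{j\geq m}\phi_j$ have norm one and tend weak$^*$ to $0$, while
\[
\lim_m\lim_k\langle x_m^*,y^k\rangle=\lim_m\Big(a+\sum_{j\geq m}a_j\Big)=a.
\]

ii) If there were no such $\Gamma_0$, induction would produce $y^k$ and $\Gamma_k$ as in i).
\end{proof}

Our reference for descriptive set theory is \cite{ke}. A subset of a Polish space $P$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$, and \emph{coanalytic} if its complement is analytic. It is $\Sig$ if it is the projection of a coanalytic subset of $P\times P'$ for some Polish space $P'$; one can always take $P'$ to be the Cantor set. It is $\Del$ if both it and its complement are $\Sig$. We use the following classical facts.

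\begin{enumerate}
\item[(D1)] Analytic sets are measurable for every finite Borel measure.
\item[(D2)] (Kond\^o) A coanalytic set $A\subset P\times P'$ contains the graph of a function whose domain is the projection of $A$ and whose graph is coanalytic.
\item[(D3)] (Jankov, von Neumann) A Borel set $A\subset I\times P'$ contains the graph of a Lebesgue measurable function defined on the projection of $A$.
\item[(D4)] Every coanalytic set is a union of $\aleph_1$ Borel sets.
\end{enumerate}

Under $V=L$ there is a nonmeasurable $\Del$ set of reals (G\"odel; see \cite[Chapter 25]{je}). Under Martin's axiom with $\neg$CH all $\Sig$ sets of reals are measurable \cite{ms}. Both theories are consistent if ZFC is.

\begin{lemma}\label{complexity}
Let $X$ be separable and $c\geq0$. The set of bounded sequences $(k_n)\in X^\N$ with $\gamma(\{k_n\})>c$ is analytic. Hence
\[
\mathcal W(X)=\big\{(k_n)\in X^\N:\{k_n:n\in\N\}\text{ is relatively weakly compact}\big\}
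\]
is coanalytic.
\end{lemma}

\begin{proof}
The ball $B_{X^*}$ is weak$^*$ compact and metrizable, and the pairing on $B_{X^*}\times X$ is continuous. Consider the triples $((k_n),(n_i),(x_m^*))\in X^\N\times\N^\N\times(B_{X^*})^\N$ for which $(k_n)$ is bounded and the two iterated limits of $\langle x_m^*,k_{n_i}\rangle$ exist and differ by more than $c$. They form a Borel set, whose projection is the first set in the statement. For the second assertion take $c=0$.
\end{proof}

Let $Q=I\times I$ carry the maximum metric, and let $\pi:Q\to I$ be the first projection.

\begin{definition}
A coanalytic set $R\subset Q$ is \emph{thin} if $\lambda(\pi(C))=0$ for every compact $C\subset R$. A \emph{thin cover} is a family $\mathscr R$ of thin sets with $\bigcup_{R\in\mathscr R}\pi(R)=I$.
\end{definition}

For example, the singletons $\{(t,0)\}$, $t\in I$, form a thin cover.

\begin{lemma}\label{thin}
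If some $\Del$ set of reals is not Lebesgue measurable, then there is a thin cover consisting of one set.
\end{lemma}

\begin{proof}
We may take a nonmeasurable $\Del$ set $A\subset I$. Choose Borel sets $A_0\subset A\subset A_1$ realizing its inner and outer measure, and let $H=A_1\setminus A_0$. Then $\lambda(H)>0$, and $H\cap A$ and $H\setminus A$ are $\Sig$ sets of inner measure zero. The rational translates of $H$ cover $\R$ up to a Borel null set. Thus $I=\bigcup_{i\in\N}S_i$, where each $S_i$ is $\Sig$ and has inner measure zero.

Take disjoint Cantor sets $C_i\subset I$ and coanalytic sets $R_i\subset I\times C_i$ with $\pi(R_i)=S_i$. The set $R=\bigcup_iR_i$ is coanalytic, and $\pi(R)=I$. If $C\subset R$ is compact, then $\pi(C\cap(I\times C_i))$ is a compact subset of $S_i$, so it is null for each $i$.
\end{proof}

\section{The basic integral inequality for MNWCs}

This section contains the positive results on \eqref{ineq}. After a change on a null set, we may always assume that the members of $G$ are Borel functions with values in one separable subspace, and that every $G(t)$ is bounded.

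\begin{theorem}\label{gamma}
Let $G$ be a countable integrably bounded family with values in any Banach space $X$. Then $t\mapsto\gamma(G(t))$ is measurable, and
\[
\gamma\Big(\int G\Big)\leq\int_I\gamma(G(t))\,dt.
\]
\end{theorem}

\begin{proof}
We may assume that $X$ is separable. Measurability follows from Lemma \ref{complexity} and (D1).

Let $(g_n)$ be a sequence in $G$, put $v_n=\int_Ig_n\,dt$, and let $(x_m^*)\subset B_{X^*}$ be such that
\[
d=\lim_m\lim_n\langle x_m^*,v_n\rangle-\lim_n\lim_m\langle x_m^*,v_n\rangle
\]
exists. Since $x_m^*$ can be replaced by $-x_m^*$, it suffices to bound $d$ from above. Passing to a subsequence, assume that $x_m^*\to x^*$ weak$^*$. Then $d=\lim_m\lim_n\langle x_m^*-x^*,v_n\rangle$.

The functions $\langle x_m^*-x^*,g_n(\cdot)\rangle$ have a common integrable bound. By the Dunford--Pettis theorem and a diagonal argument, we may assume that for each $m$ they converge weakly in $L_1(I)$, as $n\to\infty$, to a function $u_m$ with the same bound. Thus $d=\lim_m\int_Iu_m\,dt$. Mazur's theorem, applied in $L_1(I)^k$, gives $h_k\in\co G$ with
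\[
\|\langle x_m^*-x^*,h_k(\cdot)\rangle-u_m\|_{L_1}<2^{-k}\qquad(m\leq k).
\]
Hence, for almost every $t$, we have $\lim_k\langle x_m^*-x^*,h_k(t)\rangle=u_m(t)$ for all $m$.

Fix such a $t$. Pass to a subsequence in $k$ along which $\langle x^*,h_k(t)\rangle$ converges, and to one in $m$ along which $u_m(t)$ tends to its upper limit. The two iterated limits of $\langle x_m^*,h_k(t)\rangle$ then differ by this upper limit. Therefore
\[
\limsup_mu_m(t)\leq\gamma(\co G(t))=\gamma(G(t)).
\]
Fatou's lemma now gives $d\leq\int_I\gamma(G(t))\,dt$.
\end{proof}

\begin{theorem}\label{positive}
Inequality \eqref{ineq} holds for $\omega$ in $X$ in each of the following cases.

i) $X$ is separable, and every $\Del$ set of reals is Lebesgue measurable.

ii) $X$ has density at most $\aleph_1$, and $I$ is not a union of $\aleph_1$ null sets.
\end{theorem}

\begin{proof}
Let $G=\{g_n\}$, and let $u>0$ be an integrable Borel function with $\omega(G(t))<u(t)$ almost everywhere. We must show that $\omega(\int G)\leq\int_Iu\,dt$. Setting all $g_n$ equal to $0$ on a Borel null set, we may assume that $\omega(G(t))<u(t)$ everywhere. Then
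\[
A=\big\{(t,(k_n))\in I\times\mathcal W(X):\|g_n(t)-k_n\|\leq u(t)\text{ for all }n\big\}
\]
projects onto $I$. (We use the notation $\mathcal W(X)$ for nonseparable $X$ as well.)

It is enough to find strongly measurable functions $k_n$ with $(t,(k_n(t)))\in A$ for almost all $t$. Indeed, the family $\{k_n\}$ is then integrably bounded, so $\{\int_Ik_n\,dt\}$ is relatively weakly compact by Theorem \ref{gamma}. Moreover $\|\int_Ig_n\,dt-\int_Ik_n\,dt\|\leq\int_Iu\,dt$ for all $n$.

i) The set $A$ is coanalytic by Lemma \ref{complexity}. By (D2), it contains the coanalytic graph of a function $k:I\to X^\N$. The preimage under $k$ of any Borel set is $\Sig$. Taking complements shows that it is $\Del$, hence measurable. So the coordinates of $k$ are as required.

ii) Write $X$ as the union of an increasing family $(X_\alpha)_{\alpha<\aleph_1}$ of separable closed subspaces containing the ranges of all $g_n$. Every sequence in $X$ lies in some $X_\alpha$, so $A$ is the union of the coanalytic sets $A\cap(I\times X_\alpha^\N)$. By (D4), (D1) and (D3), $I$ is covered by $\aleph_1$ measurable sets, on each of which suitable functions $k_n$ exist.

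Choose countably many of these sets whose union $H$ has the largest possible measure. Then $I\setminus H$ is a measurable union of $\aleph_1$ null sets. If it had positive measure, its rational translates would cover $I$ up to a null set, contrary to the assumption. So $\lambda(H)=1$, and we obtain the $k_n$ by patching.
\end{proof}

\section{Banach spaces associated with coanalytic sets}

In this section we attach a separable space $Y_R$ to a coanalytic set $R\subsetneq Q$. Each point of $R$ gives a weakly null sequence in $Y_R$. Conversely, every weakly compact subset of $Y_R$ is asymptotically concentrated on $R$.

For $n\in\N$ let $D_n=\{j2^{-n}:0\leq j\leq2^n\}$. We regard the elements of $\ell_1(D_n)$ as measures on $I$. Put
\[
p_n(t)(d)=(1-2^n|t-d|)^+\quad(t\in I,\ d\in D_n),\qquad\lambda_n=\int_Ip_n(t)\,dt.
\]
Then $p_n(t)$ is a probability measure which depends continuously on $t$ and is supported within distance $2^{-n}$ of $t$. Also $\lambda_n\to\lambda$ weak$^*$. Define
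\[
\theta_n(a)=\sum_{d\in D_n}\min\{|a(d)|,\lambda_n(d)\},\qquad a\in\ell_1(D_n).
\]
This function is subadditive and $1$-Lipschitz, and $\theta_n(c\lambda_n)=c$ for $0\leq c\leq1$.

Fix a coanalytic $R\subsetneq Q$, let $Z=Q\setminus R$, and choose a continuous surjection $\varphi:\N^\N\to Z$. For a finite set $s=\{n_1<\dots<n_j\}\subset\N$, $j\geq0$, put
\[
Z_s=\varphi\big(\{\xi\in\N^\N:\xi_i\leq n_i\text{ for }i\leq j\}\big),\qquad
U_s=\{z\in Q:\dist(z,Z_s)<2^{1-j}\}.
\]
Thus $Z_\emptyset=Z$ and $U_\emptyset=Q$. Let $E=\{(n,e):n\in\N,\ e\in D_n\times D_n\}$, and for $N\subset\N$ let
\[
F_N=\{(n,e)\in E:n\in N,\ e\in U_{N\cap[1,n)}\}.
\]

\begin{definition}
$Y_R$ is the completion of the finitely supported functions on $E$ under the norm
\[
\|y\|=\sup\Big(\sum_i\|y\chi_{A_i}\|_1^2\Big)^{1/2}.
\]
The supremum is taken over finite families of disjoint sets $A_i\subset E$, each contained in some $F_N$, where $N$ may depend on $i$.
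\end{definition}

The unit vectors form a $1$-unconditional basis of $Y_R$. This basis is boundedly complete, because $\|y+y'\|^2\geq\|y\|^2+\|y'\|^2$ for disjointly supported vectors. Hence $Y_R$ is weakly sequentially complete and isomorphic to a separable dual space \cite[Sections 1.b and 1.c]{lt}. In particular it has the Radon--Nikod\'ym property. From the definition,
\begin{equation}\label{norms}
\sup_N\|y\chi_{F_N}\|_1\leq\|y\|\leq\|y\|_1,\qquad
\|y\|^2\leq\|y\|_1\sup_N\|y\chi_{F_N}\|_1.
\end{equation}
We call $y_n=y(n,\cdot)$ the $n$-th \emph{level} of $y$ and regard it as a measure on $Q$. Let $P_ny\in\ell_1(D_n)$ be its image under $\pi$. Since $F_{\{n\}}$ is the whole $n$-th level of $E$, we have $\|P_ny\|_1\leq\|y_n\|_1\leq\|y\|$.

\begin{lemma}\label{null}
For every $t\in\pi(R)$ there is a weakly null sequence $(q^n)$ in the unit ball of $Y_R$ with $P_nq^n=p_n(t)$ and $P_lq^n=0$ for $l\neq n$.
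\end{lemma}

\begin{proof}
Choose $z=(t,t')\in R$. Let the $n$-th level of $q^n$ be $p_n(t)\otimes p_n(t')$, and let its other levels vanish. The number $h_n(N)=\|q^n\chi_{F_N}\|_1\in[0,1]$ depends only on $N\cap[1,n]$. So $h_n$ is continuous on the Cantor space $2^\N$ of subsets of $\N$.

We claim that for each $N$ only finitely many $h_n(N)$ are nonzero. Otherwise $N=\{n_1<n_2<\cdots\}$ is infinite, and
\[
\dist\big(z,Z_{\{n_1,\dots,n_j\}}\big)<2^{-n_{j+1}}+2^{1-j}
\]
for infinitely many $j$. For these $j$ choose $\xi^j\in\N^\N$ with $\xi^j_i\leq n_i$ for $i\leq j$, so that $\varphi(\xi^j)\to z$. Each coordinate of $\xi^j$ is bounded as $j\to\infty$, so a subsequence converges to some $\xi\in\N^\N$. Then $z=\varphi(\xi)\in Z$, a contradiction.

Thus $h_n\to0$ weakly in $C(2^\N)$. By Mazur's theorem, every subsequence of $(q^n)$ has convex combinations $y$ with $\sup_N\|y\chi_{F_N}\|_1$ arbitrarily small. As $\|y\|_1=1$, \eqref{norms} shows that $\|y\|$ is arbitrarily small as well. Therefore $(q^n)$ is weakly null.
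\end{proof}

\begin{lemma}\label{conc}
Let $B\subset Y_R$ be bounded, let $y^k\in B$, and let $l_1<l_2<\cdots$. If the measures $\nu_k=|y^k_{l_k}|$ converge weak$^*$ to $\nu$, then $\nu(Z)\leq\gamma(B)$.
\end{lemma}

\begin{proof}
The argument follows the usual proof of capacitability of analytic sets. Let $0<c<\nu(Z)$, and suppose that $s\subset\N$ is finite with $\nu(Z_s)>c$. The sets $Z_{s\cup\{l\}}$, for $l$ beyond $s$, increase to $Z_s$. Since $U_s$ is open, $\liminf_k\nu_k(U_s)\geq\nu(U_s)>c$. So for all large $k$, the number $l_k$ exceeds the elements of $s$, and
\[
\nu(Z_{s\cup\{l_k\}})>c,\qquad\nu_k(U_s)>c.
\]
Starting from $s=\emptyset$ and repeating this step, we obtain $N=\{l_{k_1}<l_{k_2}<\cdots\}$ such that the $l_{k_j}$-th level of $y^{k_j}\chi_{F_N}$ has $\ell_1$-norm greater than $c$ for every $j$. By \eqref{norms}, $y\mapsto y\chi_{F_N}$ is an operator of norm at most one from $Y_R$ to $\ell_1(E)$. Lemmas \ref{hump} i) and \ref{basic} iii) give $\gamma(B)\geq c$.
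\end{proof}

\begin{lemma}\label{sing}
If $R$ is thin and $B\subset Y_R$ is nonempty and bounded, then
\[
\limsup_n\sup_{y\in B}\theta_n(P_ny)\leq\gamma(B).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $c$. Choose $y^k\in B$ and $l_1<l_2<\cdots$ with $\theta_{l_k}(P_{l_k}y^k)\to c$. Put
\[
\nu_k=|y^k_{l_k}|,\qquad\eta_k=|P_{l_k}y^k|\wedge\lambda_{l_k}.
\]
We may assume that $\nu_k\to\nu$ and $\eta_k\to\eta$ weak$^*$. Then $\eta(I)=c$, $\eta\leq\lambda$ and $\eta\leq\nu\circ\pi^{-1}$.

By (D1) and regularity, there is a $\sigma$-compact $S\subset R$ with $\nu(R\setminus S)=0$. Since $R$ is thin, $\lambda(\pi(S))=0$. Hence, by Lemma \ref{conc},
\[
c=\eta(I\setminus\pi(S))\leq\nu(Q\setminus S)=\nu(Z)\leq\gamma(B).\qedhere
\]
\end{proof}

Now let $\mathscr R$ be a nonempty family of proper coanalytic subsets of $Q$. Put
\[
L=\Big(\sum_{n\in\N}\ell_1(D_n)\Big)_{\ell_1},\qquad
Y=\Big(\sum_{R\in\mathscr R}Y_R\Big)_{\ell_1},\qquad V=L\oplus Y.
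\]
For $a=(a_n)\in L$ and $y=(y^R)\in Y$ define
\[
T_n(a,y)=a_n+\sum_{R\in\mathscr R}P_ny^R\in\ell_1(D_n),\qquad\Theta_n=\theta_n\circ T_n.
\]
For $0<\eps\leq1$, let $V_\eps$ be $V$ with the equivalent norm
\[
\|(a,y)\|_\eps=\max\Big\{\eps\|a\|,\ \eps\|y\|,\ \sup_n\|T_n(a,y)\|_1\Big\}.
\]
Each $\Theta_n$ is $1$-Lipschitz on $V_\eps$. It is weakly continuous because $T_n$ has finite rank. Finally, regarding $\ell_1(D_n)$ as a subspace of $L$, set
\begin{equation}\label{family}
g_n(t)=(p_n(t),0),\qquad v_n=\int_Ig_n\,dt=(\lambda_n,0),\qquad G=\{g_n:n\in\N\}.
\end{equation}
The $g_n$ are continuous, $\|g_n(t)\|_\eps=1$, and $\Theta_n(v_n)=1$. The next theorem contains all the estimates needed later.

\begin{theorem}\label{key}
Let $\omega$ and $\gamma$ be computed in $V_\eps$, and let $B\subset V_\eps$ be nonempty and bounded.

i) If $t\in\pi(R)$ for some $R\in\mathscr R$, then $\omega(G(t))\leq\eps$.

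ii) If all members of $\mathscr R$ are thin, then $\limsup_n\sup_B\Theta_n\leq\omega(B)$.

iii) If $\mathscr R=\{R\}$ and $R$ is thin, then $\limsup_n\sup_B\Theta_n\leq2\gamma(B)/\eps$.

iv) If $\mathscr R=\{R\}$ and $t\notin\pi(R)$, then $\omega(G(t))=1$.
\end{theorem}

\begin{proof}
i) Take $(q^n)\subset Y_R\subset Y$ from Lemma \ref{null}. Every $T_l$ vanishes at $g_n(t)-(0,q^n)$, so this vector has norm at most $\eps$. The sequence $(0,q^n)$ is weakly null.

ii) For every finite $\mathscr R_0\subset\mathscr R$,
\begin{equation}\label{split}
\Theta_n(a,y)\leq\|a_n\|_1+\sum_{R\in\mathscr R_0}\theta_n(P_ny^R)+\sum_{R\notin\mathscr R_0}\|y^R\|.
\end{equation}
Let $W\subset V$ be weakly compact. By Lemma \ref{hump} ii), we can choose $\mathscr R_0$ so that the last term is as small as we wish, uniformly on $W$. The first two terms tend to $0$ uniformly on $W$, by Lemmas \ref{hump} ii) and \ref{sing}. Thus $\sup_W\Theta_n\to0$. If $B\subset W+rB_{V_\eps}$, then $\sup_B\Theta_n\leq\sup_W\Theta_n+r$, and ii) follows.

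iii) The projections of $V_\eps$ onto $L$ and $Y_R$ have norm at most $1/\eps$. Apply Lemmas \ref{hump} ii) and \ref{sing} to the two images of $B$, and use \eqref{split} with $\mathscr R_0=\mathscr R$.

iv) Clearly $\omega(G(t))\leq1$. Suppose that $\|g_n(t)-(a^n,y^n)\|_\eps\leq1-\delta$ for all $n$, where $\delta>0$ and $\{(a^n,y^n)\}$ is relatively weakly compact. Then
\[
\|p_n(t)-a^n_n-P_ny^n\|_1\leq1-\delta,
\]
and $\|a^n_n\|_1\to0$ by Lemma \ref{hump} ii). So $|y^n_n|$ gives mass at least $\delta-o(1)$ to the strip $\{z:|\pi(z)-t|\leq2^{-n}\}$. A weak$^*$ limit $\nu$ of a subsequence therefore satisfies $\nu(\{t\}\times I)\geq\delta$. But $\{t\}\times I\subset Z$, and $\nu(Z)=0$ by Lemma \ref{conc}.
\end{proof}

\section{Undecidability of the inequality and of the measurability of its integrand}

For a thin cover $\mathscr R$, put
\[
X(\mathscr R)=\Big(\sum_{j\in\N}V_{1/j}\Big)_{\ell_1}.
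\]
Its density is at most $\max\{|\mathscr R|,\aleph_0\}$. It is weakly sequentially complete and has the Radon--Nikod\'ym property, since both properties pass to $\ell_1$-sums. Each summand is $1$-complemented, so a subset of $V_{1/j}$ has the same De Blasi measure in $V_{1/j}$ as in $X(\mathscr R)$.

\begin{theorem}\label{fail}
Let $\mathscr R$ be a thin cover. For every $\eps>0$ there is a countable family $G$ of continuous functions from $I$ to the unit ball of $X(\mathscr R)$ such that
\[
\omega(G(t))\leq\eps\ \text{ for all }t\in I,\qquad\omega\Big(\int G\Big)=1.
\]
\end{theorem}

\begin{proof}
Take the family \eqref{family} in a summand $V_{1/j}$ with $1/j\leq\eps$. Apply Theorem \ref{key} i) and ii), recalling that $\Theta_n(v_n)=1$.
\end{proof}

The cover by singletons gives the first assertion of Part II. We turn to separable spaces.

\begin{theorem}\label{equiv1}
The following statements are equivalent.

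i) Every $\Del$ set of reals is Lebesgue measurable.

ii) Inequality \eqref{ineq} holds for $\omega$ in every separable Banach space.

iii) In every separable Banach space, \eqref{ineq} holds for $\omega$ up to a constant factor depending on the space.

iv) Inequality \eqref{ineq} holds for $\omega$ in $C[0,1]$ under every equivalent norm.
\end{theorem}

\begin{proof}
By Theorem \ref{positive}, i) implies ii). Clearly ii) implies iii) and iv). Suppose that i) fails. Lemma \ref{thin} gives a thin cover $\mathscr R=\{R\}$. Then $X(\mathscr R)$ is separable, and iii) fails by Theorem \ref{fail}.

To refute iv), fix $0<\eps<1/2$ and embed the separable space $V_\eps$ isometrically in $C[0,1]$. Let $M=8/\eps$, and define an equivalent norm by
\[
\|x\|'=\max\{\|x\|_\infty,\ M\dist(x,V_\eps)\},
\]
where the distance refers to $\|\cdot\|_\infty$. Let $\omega'$ be the corresponding De Blasi measure. The new norm agrees with the old one on $V_\eps$, so $\omega'(G(t))\leq\eps$ for all $t$.

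We claim that $\omega'(\int G)\geq1/2$. If not, there is a relatively weakly compact set $\{k_n\}\subset C[0,1]$ with $\|v_n-k_n\|'<1/2$. Choose $x_n\in V_\eps$ with $\|x_n-k_n\|_\infty<1/(2M)$. Then $\gamma(\{x_n\})\leq1/M$ for the supremum norm, and hence in $V_\eps$. Theorem \ref{key} iii) gives
\[
\limsup_n\Theta_n(x_n)\leq\frac2{M\eps}=\frac14.
\]
However, $\Theta_n(x_n)\geq1-\|v_n-x_n\|_\infty>\frac12-\frac1{16}$ for all $n$. This contradiction proves the claim, so iv) fails.
\end{proof}

The next result concerns the integrand in \eqref{ineq}.

\begin{theorem}\label{meas}
The following statements are equivalent.

i) Every $\Sig$ set of reals is Lebesgue measurable.

ii) The function $t\mapsto\omega(G(t))$ is Lebesgue measurable for every countable integrably bounded family $G$ in every separable Banach space.
\end{theorem}

\begin{proof}
Let $X$ be separable, and take Borel representatives of $G=\{g_n\}$ as in Section 3. Then $\{t:\omega(G(t))<c\}$ is the projection of the coanalytic set
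\[
\big\{(t,(k_n))\in I\times\mathcal W(X):\sup_n\|g_n(t)-k_n\|<c\big\}.
\]
So i) implies ii).

Conversely, a $\Sig$ set $S\subset I$ equals $\pi(R)$ for some coanalytic $R\subsetneq Q$. Take $\mathscr R=\{R\}$ and the family \eqref{family} in the separable space $V_{1/2}$. By Theorem \ref{key} i) and iv), $S=\{t:\omega(G(t))<1\}$.
\end{proof}

\begin{remark}
Theorem \ref{fail} shows that neither the strong generation assumption of \cite{ks} nor the strong measurability assumption of \cite[Corollary 6.7]{cc} can simply be omitted. It also shows that the factor $2$ theorem for the Hausdorff measure has no analogue for $\omega$. The upper integral plays no part in this failure, since $\omega(G(t))$ is bounded everywhere by a small constant.
\end{remark}

\section{Applications to a Cauchy problem}

We now study problem \eqref{ivp}. We first derive existence from \eqref{ineq}, and then turn the failure of \eqref{ineq} into nonexistence.

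A \emph{Kamke function} is a function $w:I\times[0,\infty)\to[0,\infty)$, measurable in the first variable and continuous in the second, such that $u=0$ is the only nonnegative absolutely continuous function on $I$ with $u(0)=0$ and $u'(t)\leq w(t,u(t))$ almost everywhere. An example is $w(t,u)=b(t)u$ with $0\leq b\in L_1(I)$.

We call $f:I\times B(x_0,r)\to X$ a \emph{weak Carath\'eodory field} if
\begin{enumerate}
\item[(f1)] $f(\cdot,x)$ is strongly measurable for each $x$;
\item[(f2)] $f(t,\cdot)$ is weakly sequentially continuous for each $t$;
\item[(f3)] $\|f(t,x)\|\leq\psi(t)$ for some $\psi\in L_1(I)$ with $\int_I\psi\,dt\leq r$.
\end{enumerate}
It satisfies a \emph{Kamke condition for $\mu$} if there is a Kamke function $w$ such that, for all $t$ outside one null set,
\begin{equation}\label{kamke}
\mu(f(t,B))\leq w(t,\mu(B))\quad\text{for all nonempty }B\subset B(x_0,r).
\end{equation}
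A \emph{solution} of \eqref{ivp} on $[0,\delta]$ is a function satisfying $x(t)=x_0+\int_0^tf(s,x(s))\,ds$ there, with a Bochner integral.

The next theorem uses the classical method of approximate solutions, as in \cite{mh,ks}.

\begin{theorem}\label{exist}
Let $\mu\in\{\omega,\gamma\}$, and suppose that \eqref{ineq} holds for $\mu$ in $X$. If a weak Carath\'eodory field satisfies a Kamke condition for $\mu$, then \eqref{ivp} has a solution on $I$.
\end{theorem}

\begin{proof}
Define $x_n:I\to B(x_0,r)$, successively on the intervals $[i/n,(i+1)/n]$, by
\[
x_n(t)=x_0+\int_0^th_n(s)\,ds,\qquad h_n(s)=f(s,z_n(s)),\qquad z_n(s)=x_n(\lfloor ns\rfloor/n).
\]
The $x_n$ are equicontinuous, and $x_n-z_n\to0$ uniformly. By Lemma \ref{basic}, we may therefore put
\[
u(t)=\mu(\{x_n(t):n\in\N\})=\mu(\{z_n(t):n\in\N\}).
\]
Then $u(0)=0$ and $|u(t)-u(s)|\leq2\int_s^t\psi$ for $s<t$, so $u$ is absolutely continuous.

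By \eqref{kamke}, the integrable function $v(t)=\min\{w(t,u(t)),2\psi(t)\}$ dominates $\mu(\{h_n(t)\})$ almost everywhere. Applying \eqref{ineq} to $\{h_n\chi_{[s,t]}\}$, we get $u(t)-u(s)\leq\int_s^tv$. Hence $u'\leq w(\cdot,u)$ almost everywhere, and $u=0$.

By the Eberlein--\v Smulian theorem, a diagonal argument and equicontinuity, a subsequence of $(x_n)$ converges weakly at every $t$ to some $x(t)\in B(x_0,r)$. Along it, $h_n(t)\to f(t,x(t))$ weakly by (f2). The limit function is strongly measurable by Pettis's theorem. Dominated convergence, applied with each $x^*\in X^*$, shows that $x$ is a solution.
\end{proof}

Combining this with Theorem \ref{gamma}, we complete Part III.

\begin{corollary}\label{gammaivp}
In every Banach space, \eqref{ivp} has a solution on $I$ for every weak Carath\'eodory field satisfying a Kamke condition for $\gamma$.
\end{corollary}

For linear conditions in terms of $\omega$, this gives existence in ZFC in many classical spaces.

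\begin{corollary}\label{classical}
Suppose that $X$ contains no copy of $\ell_1$, or that $X=C(K)$ for a compact Hausdorff space $K$. If a weak Carath\'eodory field satisfies \eqref{kamke} for $\omega$ with $w(t,u)=b(t)u$, $0\leq b\in L_1(I)$, then \eqref{ivp} has a solution on $I$.
\end{corollary}

\begin{proof}
We claim that a bounded sequence $(x_n)$ with $\gamma(\{x_n\})<c$ has a subsequence of De Blasi measure at most $3c$.

Suppose first that $X$ contains no $\ell_1$. By Rosenthal's theorem we may assume that $x_n\to x^{**}$ weak$^*$. By Lemma \ref{basic} iv), there is $x\in X$ with $\|x^{**}-x\|<c$. The separation theorem gives $z_n\in\co\{x_k-x:k\geq n\}$ with $\|z_n\|<c$. Then $x_n-z_n\to x$ weakly, which proves the claim in this case.

Now let $X=C(K)$. No subsequence satisfies $\|\sum a_nx_n\|\geq c\sum|a_n|$ for all finitely supported $(a_n)$. Otherwise there would be functionals in $B_{X^*}$ equal to $c$ on its first $m$ terms and to $0$ on the others, forcing $\gamma(\{x_n\})\geq c$. In this situation, Behrends's quantitative Rosenthal theorem \cite[Theorem 3.2]{beh} provides a subsequence along which
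\[
\limsup_n\langle x^*,x_n\rangle-\liminf_n\langle x^*,x_n\rangle\leq2c\qquad(x^*\in B_{X^*}).
\]
Choose $x\in X$ within distance $c$ of a weak$^*$ cluster point of this subsequence. Then $\limsup_n|x_n-x|\leq3c$ pointwise on $K$. Let $z_n$ be the truncation of $x_n-x$ at $\pm3c$. We have $x_n-z_n\to x$ boundedly and pointwise, hence weakly. The claim follows.

Let $t$ satisfy \eqref{kamke}, let $\gamma(B)<c$, and let $(x_n)\subset B$. A difference of iterated limits formed from $(f(t,x_n))$ is unchanged on passing to the subsequence given by the claim. By Lemma \ref{basic} iv), it is at most $6b(t)c$. Thus $\gamma(f(t,B))\leq6b(t)\gamma(B)$, and Corollary \ref{gammaivp} applies.
\end{proof}

For the counterexample, fix a thin cover $\mathscr R$. We extend \eqref{family} to real indices $\rho\geq1$ by linear interpolation:
\[
g_\rho(t)=\sum_n(1-|\rho-n|)^+g_n(t),\qquad v_\rho=\int_Ig_\rho\,dt=\sum_n(1-|\rho-n|)^+v_n.
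\]
The map $(\rho,t)\mapsto g_\rho(t)$ is norm continuous, and $g_\rho(t)\in\co G(t)$.

\begin{lemma}\label{counter}
There is a weakly continuous function $\Lambda:V\to[1,\infty)$ such that

i) $\Lambda(v_\rho)\geq\rho+\frac12$ for all $\rho\geq1$;

ii) for each $\eps$, $\Lambda$ is bounded on every bounded $B\subset V_\eps$ with $\omega(B)<\frac14$.
\end{lemma}

\begin{proof}
Define bounded linear functionals on $V$ by $\sigma_j(a,y)=\sum_{n\geq j}\sum_{d\in D_n}a_n(d)$. They tend to $0$ pointwise. Let $\kappa(u)=\min\{1,(4u-1)^+\}$, so that $\kappa=0$ on $(-\infty,\frac14]$ and $\kappa=1$ on $[\frac12,\infty)$. Put
\[
\Lambda(x)=1+\sum_{n\in\N}n\,\kappa\big(\min\{\Theta_n(x),\sigma_1(x),\dots,\sigma_n(x)\}\big).
\]
Each term is weakly continuous. The weakly open sets $\{\sigma_j<\frac14\}$ cover $V$, and on the $j$-th of them all terms with $n\geq j$ vanish. So $\Lambda$ is finite and weakly continuous.

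i) Choose $n\in\N$ with $|n-\rho|\leq\frac12$. Then $\Theta_n(v_\rho)=1-|\rho-n|\geq\frac12$, and $\sigma_j(v_\rho)\geq\frac12$ for $j\leq n$. Hence $\Lambda(v_\rho)\geq1+n\geq\rho+\frac12$.

ii) By Theorem \ref{key} ii), all but finitely many terms vanish identically on $B$.
\end{proof}

The field below works on consecutive dyadic time intervals. On each of them it evaluates $\Lambda$ at the vector produced during the preceding interval, and writes the corresponding $v_\rho$ into a new summand. The index $\rho$ increases by at least $\frac12$ at every step, and infinitely many steps precede any positive time.

\begin{theorem}\label{nosol}
Let $\mathscr R$ be a thin cover and $X=X(\mathscr R)$. Let $h:[0,\infty)\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$. There is $f:I\times X\to B_X$ with the following properties.

i) $f$ is continuous from $I\times(X,\mathrm{weak})$ to $(X,\|\cdot\|)$.

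ii) $\omega(f(t,B))\leq h(\omega(B))$ for all $t\in I$ and all nonempty bounded $B\subset X$.

iii) For no $\delta\in(0,1]$ is there a function $x:[0,\delta]\to X$ with
\begin{equation}\label{scalar}
\langle x^*,x(t)\rangle=\int_0^t\langle x^*,f(s,x(s))\rangle\,ds\qquad(x^*\in X^*,\ 0\leq t\leq\delta).
\end{equation}
\end{theorem}

\begin{proof}
Choose $j_1<j_2<\cdots$ with
\begin{equation}\label{jk}
2^{1-k}/j_k\leq h(4^{-k-2})\qquad(k\in\N).
\end{equation}
Let $J_k:V_{1/j_k}\to X$ and $\Pi_k:X\to V_{1/j_k}$ be the canonical inclusion and projection. Put $I_k=[2^{-k},2^{1-k}]$. Choose $C^1$ functions $\tau_k:\R\to I$ which equal $0$ to the left of $I_k$, equal $1$ to the right of $I_k$, and satisfy $0\leq\tau_k'\leq2^{k+1}$. Define
\[
\Lambda_k(x)=\Lambda(4^{k+1}\Pi_{k+1}x),\qquad
f(t,x)=\sum_{k\in\N}4^{-k}\tau_k'(t)\,J_kg_{\Lambda_k(x)}(\tau_k(t)).
\]

i) The $k$-th term is weak-to-norm continuous and has norm at most $2^{1-k}$, so the series converges uniformly. At each $t$ at most one term is nonzero. Hence $\|f\|\leq1$.

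ii) We have $f(0,\cdot)=0$. Let $t\in I_k$. If $\omega(B)<4^{-k-2}$, then $\omega(4^{k+1}\Pi_{k+1}B)<\frac14$, and $\Lambda_k$ is bounded on $B$ by Lemma \ref{counter} ii). In this case $f(t,B)$ is a bounded subset of a finite dimensional subspace, so its measure is $0$.

Suppose instead that $\omega(B)\geq4^{-k-2}$. We have
\[
f(t,B)\subset4^{-k}\tau_k'(t)\,J_k\big(\co G(\tau_k(t))\big).
\]
Theorem \ref{key} i) and \eqref{jk} give $\omega(f(t,B))\leq2^{1-k}/j_k\leq h(\omega(B))$.

iii) Suppose that $x$ satisfies \eqref{scalar}, and consider those $k$ for which $I_k\subset[0,\delta]$. Since $\Pi_{k+1}f(s,\cdot)$ vanishes for $s\notin I_{k+1}$, the function $\Pi_{k+1}x$ is constant on $I_k$. So $\Lambda_k(x(t))$ has a constant value $\rho_k\geq1$ on $I_k$. By \eqref{scalar} and a change of variable,
\[
4^k\Pi_kx(2^{1-k})=\int_{I_k}\tau_k'(s)\,g_{\rho_k}(\tau_k(s))\,ds=v_{\rho_k}.
\]
Applying this with $k+1$ in place of $k$, and then Lemma \ref{counter} i), we find
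\[
\rho_k=\Lambda\big(4^{k+1}\Pi_{k+1}x(2^{-k})\big)=\Lambda(v_{\rho_{k+1}})\geq\rho_{k+1}+\tfrac12.
\]
Therefore $\rho_k\geq1+m/2$ for every $m\in\N$, which is impossible.
\end{proof}

Property i) implies that $f$ is both norm continuous and weakly continuous. Property iii) excludes strong solutions, weak solutions and pseudo-solutions alike. With the cover by singletons, Theorem \ref{nosol} completes Part II. We can now finish Part I.

\begin{theorem}\label{equiv2}
The following statements are equivalent. In particular, if ZFC is consistent, then ii) and iii) are independent of ZFC.

i) Every $\Del$ set of reals is Lebesgue measurable.

ii) In every separable Banach space, \eqref{ivp} has a solution on $I$ for every weak Carath\'eodory field satisfying a Kamke condition for $\omega$.

iii) In every separable Banach space $X$, \eqref{ivp} has a local solution for every $x_0\in X$ and every bounded weakly continuous $f:I\times X\to X$ such that $\omega(f(t,B))\leq\omega(B)$ for all $t\in I$ and all nonempty bounded $B\subset X$.
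\end{theorem}

\begin{proof}
Theorems \ref{positive} and \ref{exist} show that i) implies ii). If $f$ is as in iii), then each $f(\cdot,x)$ is weakly continuous, hence strongly measurable. So the restriction of $f$ to a large ball is a weak Carath\'eodory field, and ii) implies iii).

If i) fails, Lemma \ref{thin} gives a thin cover $\mathscr R$ with one member. Then $X(\mathscr R)$ is separable, and Theorem \ref{nosol} with $h(u)=u$ refutes iii).
\end{proof}

The same results settle the next density.

\begin{corollary}
The following statements are equivalent.

i) $I$ is not a union of $\aleph_1$ null sets.

ii) Inequality \eqref{ineq} holds for $\omega$ in all Banach spaces of density at most $\aleph_1$.

iii) The existence statement of Theorem \ref{equiv2} iii) holds in all Banach spaces of density at most $\aleph_1$.
\end{corollary}

\begin{proof}
Theorem \ref{positive} ii) gives i)$\Rightarrow$ii), and Theorem \ref{exist} gives ii)$\Rightarrow$iii). If i) fails, then $I$ is a union of $\aleph_1$ Borel null sets $H_\alpha$. The sets $H_\alpha\times\{0\}$ form a thin cover, and Theorem \ref{nosol} refutes iii).
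\end{proof}

\begin{remark}
By Corollary \ref{classical}, a space satisfying the conclusion of Theorem \ref{nosol} must contain $\ell_1$ and cannot be isomorphic to a $C(K)$ space. The proof of Theorem \ref{equiv1} iv) changes the norm of $C[0,1]$. We have not determined whether ZFC proves \eqref{ineq} for $\omega$ in $C[0,1]$ with its usual norm. By Theorem \ref{positive}, ZFC cannot refute it, if ZFC is consistent.
\end{remark}

\end{document}
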